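# A short proof of Podelski's theorems on the boundary of the bielliptic Prym locus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Podelski studied the theta divisors in the strata $\mathscr S_g$ and $\mathscr S_{1,g-1}$ of the bielliptic Prym locus. His three main theorems compute their Chern–Mather classes, bound the locus where the Gauss map is not finite, and give the characteristic cycle of the intersection complex. We deduce all three from one elementary lemma about zeros of 1-forms on hyperelliptic curves. We also sharpen the second theorem and correct two errors in the original statements.

## 1. Introduction

We work over $\mathbb C$. Let $\Xi$ be a reduced divisor on an abelian variety $P$ of dimension $g$. Put $V=H^0(P,\Omega^1_P)$, and let $\Lambda_\Xi\subset T^*P=P\times V$ be the conormal variety. The *Gauss map* is the projection $\gamma:\mathbb P\Lambda_\Xi\to\mathbb PV$. If $h$ is the hyperplane class and $q$ is the projection to $P$, the *Chern–Mather classes* are
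$$c_{M,r}(\Xi)=q_*\big(h^{g-1-r}\cap[\mathbb P\Lambda_\Xi]\big)\in H_{2r}(P,\mathbb Q).$$
(The exponent is misprinted as $r$ in [P2].)

Let $E$ be a cycle of $n$ projective lines, each with a coordinate $x$, in which the point $\infty$ of each line is glued to the point $0$ of the next. Let $\delta$ be a line bundle on $E$ of multidegree $\underline d=(d_1,\dots,d_n)$ and total degree $g$. Let $\Delta\in|2\delta|$ be a reduced divisor avoiding the nodes. These data define a double cover $C_0\to E$, and adjoining $\sqrt x$ gives an admissible double cover of $C_0$. The resulting Prym varieties $(P,\Xi)$ form the locus $\mathscr S_{\underline d}$ of [P1]. Each $\Xi$ has an explicit finite set $\Xi_{\rm ad}$ of "additional singularities", recalled in §2.

**Theorem.** *Let $g\ge3$, let $\underline d=(g)$ or $(1,g-1)$, and let $(P,\Xi)\in\mathscr S_{\underline d}$.*

**(A)** *With $\xi=c_1(\mathcal O_P(\Xi))$, for $1\le r\le g-1$,*
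$$c_{M,r}(\Xi)=\binom{2g-2r-2}{g-r-1}\frac{\xi^{g-r}}{(g-r)!}\cap[P].$$

**(B)** *The Gauss map is finite away from a closed set $S\subset\mathbb PV$ of codimension at least $3$, unless $g=4$ and $\Xi$ contains a translate of an abelian surface. Moreover, for every $g\geq 3$ there is a linear subspace $\Pi$, empty for $\underline d=(g)$ and of codimension $3$ otherwise, such that the non-finite locus outside $\Pi$ has codimension at least $g/2$.*

**(C)** *We have*
$$\mathrm{CC}(\mathrm{IC}_\Xi)=\begin{cases}\Lambda_\Xi & g\text{ even},\\ \Lambda_\Xi+\sum_{z\in\Xi_{\rm ad}}T_z^*P & g\text{ odd}.\end{cases}$$
*For $g\ge5$, the set $\Xi_{\rm ad}$ is the set of isolated singular points of $\Xi$.*

For $g\le2$, part (A) says only that $c_{M,g-1}(\Xi)=[\Xi]$, and an irreducible $\Xi$ is smooth with finite Gauss map.

**Previous work.** The degree of $\gamma$ was computed in [P1]. Parts (A), (B), (C) are Theorems 1, 2, 3 of [P2], with the two corrections below. The only proof I know is the one in [P2]. It uses:

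- a Martens theorem for nodal curves;
- a compactified generalized Jacobian, with an Abel–Jacobi map defined on a blow-up;
- the conormal variety of the theta divisor of that Jacobian, whose class is found by the blow-up formula;
- a tower of double covers for (B), and a separate stratification for (C).

**What is new.** None of these is needed here. We realize a model $W$ of the theta divisor as a member of a pencil on a smooth variety. One dimension estimate (Lemma 2) then shows that the obvious equations for the conormal variety have no extra components, and all three parts follow. The bound $g/2$ in (B) is new, and it is sharp for every even $g$.

The variety $W$ and its nodes already appear in [P2], but we prove everything we use about them. The passage from Proposition 3 to (C) follows Bressler and Brylinski [BB], as does [P2]. The use of abelian subvarieties to control Gauss fibres is classical; see [D, §3] and [AC, §2.1].

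**Two corrections.** Theorem 2 of [P2] makes no exception for $g=4$, but it is false there; §5 gives a counterexample. Theorem 3 of [P2] gives $T_z^*P$ the coefficient $2$, but the correct coefficient is $1$; see §6. Neither error affects the case $\Xi_{\rm ad}=\emptyset$.

## 2. The theta divisor as a member of a pencil

### The setting

Let $N=\bigsqcup N_i$, where $N_i$ is the smooth projective curve $y^2=xf_i(x)$ and $f_i$ is the monic polynomial whose roots are the $2d_i$ points of $\Delta$ on the $i$-th line. Thus $N_i$ has genus $d_i$. The function $x$ ramifies at points $0_i,\infty_i$ and along a reduced divisor $R$ lying over $\Delta$. The zero divisor of the form
$$\kappa=dx/x$$
on $N$ is $R$. Gluing each $\infty_i$ to $0_{i+1}$ gives a nodal curve $C$ and a double cover $\pi:C\to E$. Put
$$A=\{L\in\mathrm{Pic}^{\underline d}(C):\mathrm{Nm}\,L=\delta\},\qquad \Xi_A=\{L\in A:h^0(L)>0\}.$$

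We start from the same description of $\mathscr S_{\underline d}$ as [P2]. By [P1, Props. 4.12 and 4.14, numbered as in the citation in P2, §1], *$A$ is an abelian variety, and there is an isogeny $A\to P$ of degree $2$ under which $\Xi$ pulls back to $\Xi_A$.* The set $\Xi_{\rm ad}$ is the image in $P$ of the points $\mathcal O_C(D)\in A$ with $0\le D\le R$.

Conormal varieties and characteristic cycles commute with étale pullback, and isogenies induce isomorphisms on rational cohomology. So it suffices to prove the theorem for $(A,\Xi_A)$.

For an effective divisor $D=\sum p_j$ avoiding all $0_i,\infty_i$, put $\nu(D)=\prod x(p_j)$. The product of coordinates likewise identifies each component of $\mathrm{Pic}(E)$ with $\mathbb C^*$. Rescale $x$ on one line so that $\delta$ corresponds to $1$. Then $\nu(R)=1$, and for $D$ of multidegree $\underline d$ we have $\mathcal O_C(D)\in A$ if and only if $\nu(D)=1$.

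The kernel of $\mathrm{Pic}^0(C)\to\mathrm{Pic}^0(N)$ is $\pi^*\mathrm{Pic}^0(E)=\mathbb C^*$, and on it the norm is the squaring map. Hence $A$ is an étale double cover of $J=\prod\mathrm{Pic}^{d_i}(N_i)$, and $V=H^0(N,\Omega^1_N)$. Define
$$Y=\prod N_i^{(d_i)},\qquad X=Y\times_JA,\qquad \alpha:X\to A.$$
The variety $X$ is smooth, and it is connected because $\alpha$ has connected fibres. It is an étale double cover of $Y$. We write its points as $w=(D,L)$.

We use three standard facts about symmetric products [ACGH, Ch. I, IV, VII].

**(S1)** A 1-form $\omega$ on $N$, holomorphic near $D$, defines a trace form $\sum\omega(p_j)$ on $Y$. The trace vanishes at $D$ if and only if $\omega$ vanishes on the divisor $D$, which we write as $\omega|_D=0$. For $\omega\in V$ the trace is $\alpha^*\omega$. The trace of $\kappa$ is $d\log\nu$.

**(S2)** Call $D$ *simple* if it contains no divisor $p+\bar p$, where the bar is the involution $y\mapsto-y$. The holomorphic forms on $N_i$ are $s(x)\,dx/y$ with $\deg s<d_i$, so no nonzero $\omega\in V$ vanishes on a simple $D$. Hence for simple $D$, the map $\alpha$ is an isomorphism over a neighbourhood of $L$.

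**(S3)** Let $\eta_i$ be the class on $X$ of the divisor $\{0_i\in D\}$, and let $\theta_i$ be the pullback of the theta class of $N_i$. Since $d_i$ is the genus of $N_i$, the formulas of Poincaré and Macdonald [M] read
$$\alpha_*\prod_i\eta_i^{m_i}=\prod_i\frac{\theta_i^{m_i}}{m_i!},\qquad c(\Omega_X^1)=\prod_i(1-\eta_i)\,e^{\theta_i/(1-\eta_i)}.$$
We put $\eta=\sum\eta_i$ and $\theta=\sum\theta_i$.

### The pencil

Let $H_0=\sum_i\{0_i\in D\}$ and $H_\infty=\sum_i\{\infty_i\in D\}$. Away from these divisors, $\mathcal O_C(D)\otimes L^{-1}$ is trivial on $N$, so it is an element $u\in\mathbb C^*$. Taking norms gives $u^2=\nu(D)$. Thus $u$ is a rational function on $X$ with divisor $H_0-H_\infty$.

**Let $W$ be the member $u=1$ of the pencil spanned by $H_0$ and $H_\infty$.** Its class is $\eta$. It meets $H_0\cup H_\infty$ in the base locus $B=H_0\cap H_\infty$, and
$$W\setminus B=\{(D,\mathcal O_C(D)):\nu(D)=1\}.$$

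Locally we can write $u=\prod\sigma_i/\tau_i$. Here $\sigma_i,\tau_i$ are local equations on $N_i^{(d_i)}$ for the smooth, mutually transversal divisors $\{0_i\in D_i\}$ and $\{\infty_i\in D_i\}$, chosen so that $(\sigma_i/\tau_i)^2=\nu(D_i)$. Then $W$ has equation $\prod\sigma_i-\prod\tau_i=0$.

For $\underline d=(1,g-1)$, write $D=(t,D_2)$ with $t\in N_1$. Up to exchanging $0$ and $\infty$, the points of $B$ are of three types.

| Type | $\underline d$ | Point of $B$ | Differential of the equation |
|---|---|---|---|
| I | $(g)$ | $D=0_1+\infty_1+D'$ | $d\sigma_1-d\tau_1$ |
| II | $(1,g-1)$ | $D_2=0_2+\infty_2+D'$ | $\sigma_1\,d\sigma_2-\tau_1\,d\tau_2$ |
| III | $(1,g-1)$ | $t=0_1,\ D_2=\infty_2+D',\ 0_2\notin D_2$ | $\sigma_2\,d\sigma_1-\tau_1\,d\tau_2$ |

These differentials are nonzero, because $\sigma_1,\tau_1$ have no common zero when $d_1=1$. In type III both terms are nonzero.

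**Lemma 1.** *$W$ is smooth except for ordinary double points at the finite set $\Sigma=\{w\in W:D\le R\}$. It is irreducible, and $\alpha$ maps it birationally onto $\Xi_A$, which has class $\theta$.*

*Proof.* By the table, $W$ is smooth along $B$. Elsewhere its local equation is $\log\nu=0$, which by (S1) is singular exactly where $D\le R$. Such a $D=\sum p_j$ is reduced. There are coordinates $z_j$ at $p_j$ with $\log(x/x(p_j))=z_j^2$, so the equation becomes $\sum z_j^2=0$.

The class $2\eta$ is the pullback of $\mathcal O(1,\dots,1)$ under the finite map $X\to\prod(\mathbb P^1)^{(d_i)}$. So $W$ is ample, hence connected. It is a hypersurface of dimension at least $2$ with isolated singularities, so it is normal, hence irreducible.

The open set $W\setminus B$ maps into $\Xi_A$ and contains points with $D$ simple. By (S2) and (S3), $W$ therefore maps birationally onto a component of $\Xi_A$ of class $\alpha_*\eta=\theta$. Both $\theta$ and $[\Xi_A]$ are pullbacks of principal polarizations under isogenies of degree $2$, so they have the same top self-intersection. Effective divisors on $A$ are nef and $\theta$ is ample, so there is no further component. ∎

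Divisors $D\le R$ are simple. So $\alpha$ is an isomorphism over a neighbourhood of $\alpha(\Sigma)$, and these points are ordinary double points of $\Xi_A$.

## 3. The key lemma

Put $W^*=W\setminus\Sigma$ and
$$Z=\{(w,[\omega])\in W^*\times\mathbb PV:\ \alpha^*\omega\text{ vanishes on }T_wW\}.$$
This is the zero scheme of a section of the rank $g-1$ bundle $\Omega^1_{W^*}\boxtimes\mathcal O(1)$, on a smooth variety of dimension $2g-2$. So every component of $Z$ has dimension at least $g-1$.

For $w\notin B$, (S1) shows that $(w,[\omega])\in Z$ if and only if
$$(\omega-\lambda\kappa)|_D=0\quad\text{for some }\lambda\in\mathbb C.\tag{1}$$
The number $\lambda$ is unique, since $D\not\le R$. Let $Z_0\subset Z$ be the closed subset where $w\in B$ or $\lambda=0$.

For $\underline d=(g)$, put $\Pi=\emptyset$. For $\underline d=(1,g-1)$, write $\omega=(\omega_1,\omega_2)$ and put
$$\Pi=\{[\omega]:\ \omega_1=0,\ \omega_2(0_2)=\omega_2(\infty_2)=0\},$$
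a linear subspace of codimension $3$.

**Lemma 2.**

(a) *At every point of $Z\setminus Z_0$, the divisor $D$ is simple.*

(b) *The map $Z_0\to\mathbb PV$ is not dominant. Its fibres are finite outside $\Pi$ and have dimension at most $1$ over $\Pi$. In particular $\dim Z_0\le g-2$.*

*Proof.* (a) The involution fixes $\kappa$ and negates $\omega$. If $p+\bar p\le D$, then by (1) both $\omega-\lambda\kappa$ and $-\omega-\lambda\kappa$ vanish on $p+\bar p$. Since $\lambda\neq0$, this gives $p+\bar p\le R$. That is impossible, because $R$ is reduced and consists of fixed points.

(b) Let $(w,[\omega])\in Z_0$. If $w\notin B$, then $\omega|_D=0$. If $w\in B$, we can move the divisor $D'$ of the table without leaving $W$, so $\omega|_{D'}=0$.

*The case $\underline d=(g)$.* A nonzero $\omega$ vanishes on only finitely many $D$ or $D'$, so all fibres are finite. We show that the fibre over a general $\omega=s(x)\,dx/y$ is empty. Take $s$ monic of degree $g-1$, and put $K=\operatorname{div}\omega$. Then $\nu(K)=s(0)^2$. For $0<K'\le K$, the number $\nu(K')$ is a nonconstant monomial in the roots of $s$. As these roots are general,
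$$\nu(K')\ne1\qquad\text{for all }0<K'\le K.\tag{2}$$
This excludes $w\notin B$, where we would have $D\le K$ and $\nu(D)=1$.

Suppose $w\in B$, so that $D'\le K$. Take coordinates $a$ at $0_1$ and $b$ at $\infty_1$ with $x=a^2$ and $x=b^{-2}$. Since $f_1$ is monic and $f_1(0)=\nu(R)=1$, the values of $\omega$ at these two points are $\pm2s(0)\,da$ and $\pm2\,db$. Keep $D'$ fixed and move the two points. Then $u=ca/b$ with $c^2=\nu(D')$, so $W$ contains the arc $b=ca$. The vanishing of $\alpha^*\omega$ on its tangent vector gives $s(0)=\pm c$. Hence $\nu(K-D')=1$, contradicting (2).

*The case $\underline d=(1,g-1)$.* The curve $N_1$ is elliptic, so $\omega_1$ is either zero or nowhere zero. There are three possibilities.

- If $w\notin B$, then $\omega_1=0$ and $\omega_2|_{D_2}=0$. There are finitely many such $D_2$, and each determines $x(t)=\nu(D_2)^{-1}$.
- In type II, the table gives $\omega_1=0$. So $\omega_2\ne0$, and there are finitely many $D_2$. The trace of $\omega_2$ at $D_2$ is a multiple of $\sigma_1d\sigma_2-\tau_1d\tau_2$. If this trace is nonzero, it determines $x(t)=(\sigma_1/\tau_1)^2$. If it is zero, then $[\omega]\in\Pi$, and only $t$ can vary.
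- In type III, the table shows that $\omega_2\ne0$ and that $\omega_1$ is determined by $w$ and $\omega_2$. Since $\omega_2|_{D'}=0$, the form $\omega_2$ allows only finitely many $w$.

This proves the assertion about fibres. In each case $\omega_2$ allows only finitely many $\omega_1$, so the map is not dominant. ∎

**Proposition 3.** *$Z$ is irreducible and generically reduced, of dimension $g-1$. Over $A\setminus\alpha(\Sigma)$, the proper map $\alpha\times\mathrm{id}$ sends $Z$ birationally onto $\mathbb P\Lambda_{\Xi_A}$.*

*Proof.* Let $U\subset W^*$ be the open set where $D$ is simple. By (S2), $\alpha$ identifies $U$ with a smooth dense open subset of $\Xi_A$, and it identifies the scheme $Z|_U$ with the graph of the Gauss map. By Lemma 2 the rest of $Z$ lies in $Z_0$, which is too small to contain a component. ∎

## 4. Proof of (A)

By Proposition 3, $[Z]$ is the top Chern class $\sum_jc_j(\Omega^1_{W^*})\,h^{g-1-j}$ [F, Prop. 14.1]. So over $A\setminus\alpha(\Sigma)$, the class $c_{M,r}(\Xi_A)$ is the pushforward of $c_{g-1-r}(\Omega^1_{W^*})$. Removing finitely many points does not affect classes of dimension $r\ge1$. By adjunction, $c_{M,r}(\Xi_A)$ is therefore the part of codimension $k=g-r$ of
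$$\alpha_*\Big(\frac{\eta}{1-\eta}\,c(\Omega^1_X)\Big).\tag{3}$$

For the last component $N_n$ and an integer $\ell$, put $M_\ell=(1-\eta_n)^{-\ell}e^{\theta_n/(1-\eta_n)}$. By (S3) and Vandermonde's identity, the codimension $k$ part of $\alpha_*M_\ell$ is
$$\sum_{j+m=k}\frac{\theta_n^j}{j!}\binom{\ell+k-1}{m}\frac{\theta_n^m}{m!}=\binom{2k+\ell-1}{k}\frac{\theta_n^k}{k!}.$$

If $\underline d=(g)$, the class in parentheses in (3) is $M_0-M_{-1}$. The resulting coefficient of $\theta^k/k!$ is $\binom{2k-1}{k}-\binom{2k-2}{k}=\binom{2k-2}{k-1}$, as required.

If $\underline d=(1,g-1)$, then $\eta_1=\theta_1$ and $\theta_1^2=0$. Hence
$$c(\Omega_X^1)=M_{-1},\qquad\frac\eta{1-\eta}=\frac{\eta_2}{1-\eta_2}+\frac{\theta_1}{(1-\eta_2)^2}.$$
The class in parentheses is now $M_0-M_{-1}+\theta_1M_1$, and we get
$$\binom{2k-2}{k-1}\Big(\frac{\theta_2^k}{k!}+\frac{\theta_1\theta_2^{k-1}}{(k-1)!}\Big)=\binom{2k-2}{k-1}\frac{\theta^k}{k!}.\qquad∎$$

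## 5. Proof of (B)

Let $S$ be the closed set of points with infinite fibre under $\gamma$. As $\gamma$ is proper, it is finite away from $S$.

Take $[\omega]\in S\setminus\Pi$. By Proposition 3 and Lemma 2(b), the fibre of $Z\setminus Z_0$ over $[\omega]$ contains an irreducible curve $F$. Each value of $\lambda$ in (1) allows only finitely many $D$, because $\omega-\lambda\kappa$ is nonzero on every $N_i$. So the regular function $\lambda$ is unbounded on $F$. As $\lambda\to\infty$, the zero divisor of $\omega-\lambda\kappa$ tends to $R$. Hence the closure of $F$ in $W$ meets $\Sigma$.

By Lemma 2(a), $\alpha(F)$ is thus a curve in the smooth locus of $\Xi_A$, contained in the Gauss fibre over $[\omega]$, whose closure contains a point $z\in\alpha(\Sigma)$. Let $G$ be the abelian subvariety generated by $\alpha(F)-z$, and let $m=\dim G$. The form $\omega$ restricts to zero on $\alpha(F)$, and therefore on $G$. So $[\omega]$ satisfies two conditions:

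1. It lies in the annihilator of $T_0G$, a projective subspace of dimension $g-1-m$.
2. The Gauss map, restricted to the smooth points of $\Xi_A$ lying in $z+G$, has an infinite fibre over it. Such points $[\omega]$ form a constructible set of dimension at most $\dim\big(\Xi_A\cap(z+G)\big)-1\le m-1$.

For fixed $(z,G)$, the points satisfying both conditions form a constructible set of dimension at most
$$\min(g-1-m,\ m-1)\le g/2-1.$$
There are only countably many pairs $(z,G)$. Hence $S\setminus\Pi$ has codimension at least $g/2$, and it is empty if $\Sigma$ is empty.

For $g\ge5$ this gives $\operatorname{codim}S\ge3$. For $g=4$, we can have $\dim S\ge1$ only if $m=2$ and $z+G\subset\Xi_A$ for some pair $(z,G)$. For $g=3$, the divisor $\Xi$ is irreducible by Lemma 1, so $(P,\Xi)$ is the Jacobian of a smooth curve [OU]. The fibre over $[\omega]$ then consists of classes of subdivisors of $\operatorname{div}\omega$, so $S$ is empty. ∎

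**Example (sharpness, and failure of the codimension 3 bound for $g=4$).** Let $g\ge4$ be even and $\underline d=(g)$. Take
$$f_1=\prod_{j=1}^g(x-a_j)(x-a_j^{-1})$$
with distinct roots, and let $\delta$ correspond to $1\in\mathbb C^*$. The involution $\iota(x,y)=(1/x,\,y/x^{g+1})$ of $N$ negates $\kappa$ and sends $x^kdx/y$ to $-x^{g-1-k}dx/y$. So the anti-invariant forms make up a subspace $V^-\subset V$ of dimension $g/2$.

Let $0\ne\omega\in V^-$. For large $\lambda$, the zeros of $\omega-\lambda\kappa$ are close to $R$ and form $g$ pairs $\{p,\iota p\}$. The sum $D_\lambda$ of $g/2$ of these pairs is simple, and it satisfies (1) and $\nu(D_\lambda)=1$. By (S2), $\omega|_{D_\lambda}\ne0$. Therefore $D_\lambda\not\le R$, and distinct values of $\lambda$ give distinct $D_\lambda$. So the Gauss fibre over $[\omega]$ is infinite.

Thus $S$ contains $\mathbb PV^-$, which has codimension $g/2$. For $g=4$ this is a line in $\mathbb P^3$.

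## 6. Proof of (C)

**Away from the nodes.** The map $\phi=\alpha|_{W^*}:W^*\to A\setminus\alpha(\Sigma)$ is proper, has smooth source, and is birational onto its image. By the decomposition theorem [BBD], $\mathrm{IC}_{\Xi_A}$ is a direct summand of $R\phi_*\mathbb C[g-1]$ on this open set.

By [KS, Prop. 5.4.4], the characteristic variety of $R\phi_*\mathbb C$ lies in the set of pairs $(\phi(w),\omega)$ such that $\phi^*\omega$ vanishes at $w$. By Proposition 3 this set is $\Lambda_{\Xi_A}$. Its multiplicity in $\mathrm{CC}(\mathrm{IC}_{\Xi_A})$ is $1$, as one sees at a smooth point.

**At a node $z\in\alpha(\Sigma)$.** By the local index formula [Di, §4.3], the multiplicity of $T_z^*A$ is $(-1)^{g-1}(e-e')$. Here $e$ is the Euler characteristic of the stalk of $\mathrm{IC}_{\Xi_A}[1-g]$, and $e'$ is that of the complex link.

The number $e$ is the alternating sum of the Betti numbers of the real link in degrees less than $g-1$. The real link is the unit tangent bundle of $S^{g-1}$, so $e=2$ for even $g$ and $e=1$ for odd $g$. The complex link is homotopy equivalent to $S^{g-2}$, so $e'=2$ for even $g$ and $e'=0$ for odd $g$. The multiplicity is therefore $0$ for even $g$ and $1$ for odd $g$. This proves the formula.

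**Isolated singular points.** Let $g\ge5$, and suppose $z\notin\alpha(\Sigma)$ is an isolated singular point of $\Xi_A$. An isolated hypersurface singularity of dimension at least $4$ is factorial [SGA2, XI, Cor. 3.14]. A proper birational morphism onto a locally factorial variety is either an isomorphism or contracts a divisor [EGA IV, 21.12.12]. Since $W^*$ is smooth, $\phi$ must contract a divisor.

Along this divisor $d\phi$ has rank at most $g-2$, so the fibres of $Z\to W^*$ have positive dimension. This gives a proper closed subset of $Z$ of dimension at least $g-1$, contradicting Proposition 3. ∎

**Remark.** The coefficient matters for every odd $g$: the set $\Sigma$ is nonempty whenever $\Delta$ is a sum of two members of $|\delta|$. The value $1$ agrees with [K]. There, for odd $g$, a theta divisor whose only singularities are $k$ nodes gives a representation of dimension $g!-k$, while its Gauss degree is $g!-2k$.

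## References

- [AC] R. Auffarth, G. Codogni, *Theta divisors whose Gauss map has a fiber of positive dimension*, J. Algebra 548 (2020), 153–161.
- [ACGH] E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, *Geometry of Algebraic Curves I*, Springer, 1985.
- [BB] P. Bressler, J.-L. Brylinski, *On the singularities of theta divisors on Jacobians*, J. Algebraic Geom. 7 (1998).
- [BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).
- [D] O. Debarre, *Fulton–Hansen and Barth–Lefschetz theorems for subvarieties of abelian varieties*, J. reine angew. Math. 467 (1995).
- [Di] A. Dimca, *Sheaves in Topology*, Springer, 2004.
- [EGA IV] A. Grothendieck, J. Dieudonné, *Éléments de géométrie algébrique IV*, Publ. Math. IHÉS 32 (1967).
- [F] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.
- [K] T. Krämer, *Characteristic cycles and the microlocal geometry of the Gauss map, II*, J. reine angew. Math. 774 (2021), 53–92.
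- [KS] M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer, 1990.
- [M] I. G. Macdonald, *Symmetric products of an algebraic curve*, Topology 1 (1962), 319–343.
- [OU] F. Oort, K. Ueno, *Principally polarized abelian varieties of dimension two or three are Jacobian varieties*, J. Fac. Sci. Univ. Tokyo 20 (1973), 377–381.
- [P1] C. Podelski, *The Gauss map for bielliptic Prym varieties*, arXiv:2311.13521.
- [P2] C. Podelski, *The boundary of the bielliptic Prym locus*, arXiv:2312.16591.
- [SGA2] A. Grothendieck, *Cohomologie locale des faisceaux cohérents et théorèmes de Lefschetz locaux et globaux*, North-Holland, 1968.
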